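\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\eps{\varepsilon}
\newcommand\hf{\widehat{f}}
\newcommand\var{{\sf var}}
\newcommand\B{\mathcal{B}}
\newcommand\cH{\mathcal{H}}

\title{Higher Order Junta Theorems from Isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the boundary of a Boolean function controls which large sets of variables appear together in its Fourier spectrum. For every $1/2<p\leq 1$ we prove:
\begin{enumerate}
\item If the $p$th moment of the sensitivity is $O(k^p)$, then the spectrum is concentrated on unions of $O(\log k)$ sets from a family of size $2^{O(k)}$. This is new already for $p=1$. It contains the junta theorems of Friedgut and of Eldan, Kindler, Lifshitz and Minzer, and it has the concentration theorem of Kelman, Kindler, Lifshitz, Minzer and Safra as the other end of a trade-off.
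\item An inequality of Bohnenblust--Hille type that bounds the Fourier coefficients by the $p$th moment of the sensitivity, with the optimal exponent at every level when $p<1$.
\item The $p$th moment of the sensitivity of a balanced property of $N$-vertex graphs is $\Omega(\log^{2p}N)$. This is tight, and so is its analogue for hypergraphs.
\end{enumerate}
The Fourier entropy conjecture would replace $O(\log k)$ by $O(1)$ in the first item, for $p=1$. We do not prove that conjecture.
\end{abstract}

\section{Introduction}
\subsection{The Spectrum of Functions with Small Boundary}
For $f\colon\{0,1\}^n\to\{0,1\}$, let $s_f(x)$ count the neighbors of $x$ on which $f$ takes the other value. The moments $\E[s_f^p]$, taken under the uniform measure, run from Talagrand's notion of boundary~\cite{Tal} at $p=1/2$ to the total influence $I[f]$ at $p=1$. Isoperimetric inequalities bound these quantities from below. The inverse problem asks what the spectrum of $f$ looks like when one of them is small. Say that $f$ is \emph{$\eps$-concentrated} on a family $\mathcal{F}$ of sets if $\sum_{S\notin\mathcal{F}}\hf(S)^2\leq\eps$. Two kinds of general answers are known.

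The first kind locates the \emph{variables}. Building on the KKL theorem~\cite{KKL}, Friedgut~\cite{Friedgut} showed that $f$ is $\eps$-concentrated on subsets of a set of $2^{O(k)}$ variables, where $k=I[f]/\eps$. Eldan, Kindler, Lifshitz and Minzer~\cite[Theorem 1.5]{EKLM} obtained the same conclusion for every fixed $p\in(1/2,1]$, with $k=(\E[s_f^p]/\eps)^{1/p}$. The majority function rules out $p=1/2$, and Bourgain's tail theorem~\cite{Bourgain,KKO} has the same critical exponent. These theorems leave up to $2^{O(k^2)}$ relevant characters, and they say nothing once $k$ is much larger than $\log n$.

The second kind counts \emph{characters}. The Fourier entropy conjecture of Friedgut and Kalai~\cite{FK} states that
\begin{equation}\label{eq:FEI}
\sum_{S\neq\emptyset}\hf(S)^2\log\frac{1}{\hf(S)^2}\leq O(I[f]).
\end{equation}
It would give concentration on $2^{O(k)}$ characters, and with it Mansour's conjecture~\cite{Mansour} for constant error. The best general bound is $2^{O(k\log k)}$, proved for $p=1$ by Kelman, Kindler, Lifshitz, Minzer and Safra~\cite{KKLMS} by developing the method of Bourgain and Kalai~\cite{BK}. See~\cite{PS} for an account of the known special cases.

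Neither bound contains the other, and the extra logarithm in the second is felt in applications. For example, Friedgut and Kalai conjectured that balanced properties of $N$-vertex graphs have total influence $\Omega(\log^2N)$, while~\cite{KKLMS} gives $\Omega(\log^2N/(\log\log N)^2)$. That conjecture and its hypergraph version were settled only recently~\cite{OAI1,OAI2}.

\subsection{Our Results}
We prove a single structure theorem of which both kinds of answers are special cases.
\begin{enumerate}
\item {\bf Higher order junta theorems.} The bound $2^{O(k)}$ holds for the pieces of size $k/\log k$ that make up a typical character, and not only for its individual variables.
\item {\bf Inequalities for the Fourier coefficients.} Moments of the sensitivity control sums of powers of the coefficients with exponent below $2$. This yields a version of~\eqref{eq:FEI} for fractional moments.
\item {\bf Graph and hypergraph properties.} The Friedgut--Kalai bound holds, with no loss, for all moments above $1/2$.
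\end{enumerate}
We fall short of~\eqref{eq:FEI} itself. For $p=1$, our bound on the number of characters has the same order as that of~\cite{KKLMS}, and we make no improvement towards Mansour's bound on the number of characters of a DNF.

\subsection{Higher Order Junta Theorems}
We work under a hypothesis that is weaker than a bound on the boundary. Write $W_{\geq m}[f]=\sum_{|S|\geq m}\hf(S)^2$.
\begin{definition}
A function $f$ has \emph{$(A,p)$-decay} if $W_{\geq m}[f]\leq Am^{-p}$ for all integers $m\geq1$.
\end{definition}
By~\cite[Lemma 3.7]{EKLM}, for $p\in[1/2,1]$ every Boolean function has $(A,p)$-decay with $A=O(\E[s_f^p])$. The \emph{low degree influence} of a set $U\subseteq[n]$ is
\[
I_U^{\leq k}[f]=\sum_{S\supseteq U,\ |S|\leq k}\hf(S)^2 .
\]
It can only increase when $U$ is replaced by a subset.

\begin{thm}\label{thm:main}
For every $p\in(1/2,1]$ there is $C>0$ such that the following holds. Let $f\colon\{0,1\}^n\to\{0,1\}$ have $(A,p)$-decay, let $\eps>0$, and let $k,t$ be integers with $k\geq\max\{2,(2A/\eps)^{1/p}\}$ and $1\leq t\leq\log k$. Set
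\[
\cH=\left\{U\subseteq[n]\ :\ I_U^{\leq k}[f]\geq 2^{-C(k\log k)/t}\right\}.
\]
Then $|\cH|\leq 2^{(C+1)(k\log k)/t}$, and $f$ is $\eps$-concentrated on unions of at most $t$ members of $\cH$.
\end{thm}

Take first $t=\lfloor\log k\rfloor$, so that $|\cH|\leq2^{O(k)}$. As $\cH$ is closed under taking subsets, the unions may be taken disjoint. Hence $f$ is close to a polynomial of degree $O(\log k)$ in $2^{O(k)}$ parities. Keeping only the singletons of $\cH$ gives the junta theorems of~\cite{Friedgut,EKLM}, now under the hypothesis of decay alone. The tribes function, which shows that those theorems are tight~\cite{EKLM}, also shows that the size $2^{O(k)}$ cannot be improved.

At the other end, $t=1$ gives concentration on $2^{O(k\log k)}$ characters. For $p=1$ this is the bound of~\cite{KKLMS}. For $p<1$ it improves on the bound $2^{O(k^2)}$ that follows from~\cite{EKLM}.

\subsection{Inequalities for the Fourier Coefficients}
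The arguments of~\cite{EKLM} start from the observation that the boundary dominates a norm of the level $1$ coefficients. We extend this observation to all levels.

\begin{thm}\label{thm:lq}
For all $p\in(1/2,1)$, $k\in\mathbb{N}$ and $f\colon\{0,1\}^n\to\{0,1\}$,
\[
\sum_{1\leq|S|\leq k}|\hf(S)|^{2-\frac{2p-1}{|S|}}\leq\frac{k^{23}}{(2-2p)^3}\,\E[s_f^p].
\]
On no level can $2p-1$ be replaced by a larger number, whatever the dependence on $k$ and $p$ on the right hand side.
\end{thm}
We have not optimized the exponent $23$. Since $s_f^p\leq s_f$, the theorem applies to the total influence with any number smaller than $1$ in place of $2p-1$.

\begin{corollary}\label{cor:entropy}
Let $p\in(1/2,1]$ and $0<\sigma<p$. If $f\colon\{0,1\}^n\to\{0,1\}$ has $(A,p)$-decay, then
\[
\sum_{S\neq\emptyset}\hf(S)^2\left(\log\frac1{\hf(S)^2}\right)^{\sigma}\leq O_{p,\sigma}(A).
\]
In particular, the left hand side is $O_{p,\sigma}(\E[s_f^p])$.
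\end{corollary}
The inner product function excludes $\sigma>p$, and majority excludes $p=1/2$. Thus only the endpoint $\sigma=p$ is missing, and for $p=1$ the endpoint bound in terms of $I[f]$ is~\eqref{eq:FEI}. For $p=1$ and $A=I[f]$, the corollary also follows from~\cite[Theorem 1.3]{KKLMS}.

\subsection{Graph and Hypergraph Properties}
A \emph{property of $r$-uniform hypergraphs on $N$ vertices} is a Boolean function whose variables are indexed by the $r$-subsets of $[N]$ and which is invariant under the permutations of $[N]$. It need not be monotone.

\begin{thm}\label{thm:graphs}
For all $r\geq2$ and $p\in(1/2,1]$ there is $c>0$ such that the following holds. If a property $f$ of $r$-uniform hypergraphs on $N\geq r$ vertices has $(A,p)$-decay, then
\[
\sum_{1\leq|S|\leq c(\log N)^{r/(r-1)}}\hf(S)^2\leq AN^{-c}.
\]
Consequently, every such property satisfies $\E[s_f^p]\geq\Omega_{r,p}\big(\var(f)(\log N)^{pr/(r-1)}\big)$.
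\end{thm}
For suitable $N$, containing a clique of a suitable size is a property with constant variance and total influence $O((\log N)^{r/(r-1)})$; see~\cite{FK}. As $\E[s_f^p]\leq I[f]^p$, the last bound is tight. It fails at $p=1/2$, since majority is a hypergraph property. Its case $p=1$ is due to~\cite{OAI1,OAI2}, who prove it for biased measures as well. We treat only the uniform measure.

\subsection{Proof Overview}
Split the variables at random into two halves. A typical character splits evenly, and the coefficients of $f$ then form a matrix whose rows and columns are indexed by the two parts. A sum of powers of the entries is bounded by sums of powers of the row and column norms. By hypercontractivity, the row norms are in turn controlled by the coefficients of restrictions of $f$, at about half the level. Restrictions do not increase the boundary on average, so we may repeat this until we reach level $1$. Each round costs a constant factor, and this gives the polynomial in Theorem~\ref{thm:lq}.

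The shape of this recursion is borrowed. Reducing the degree by random partitions is the idea behind~\cite{BK,KKLMS}. Combining Blei's inequality~\cite{Blei} with hypercontractivity is the standard route to Bohnenblust--Hille inequalities~\cite{BPS,DMP}. The random halving argument that gives polynomial constants in those inequalities is due to Pellegrino and Teixeira~\cite{PT}, and it was adapted to the cube in~\cite{Iva,STV}. These works bound the coefficients of a low degree polynomial by its supremum norm. We need an inequality that is linear in the boundary and assumes no bound on the degree, so that it can be averaged over restrictions. Lemma~\ref{lem:glue} is an additive form of Blei's inequality that makes this possible.

To obtain Theorem~\ref{thm:main}, we look at a random set $U$ of $j$ variables from a character of size at most $k$. Restricting all but a random $j/k$ fraction of the variables brings us to level $j$, where Theorem~\ref{thm:lq} applies. One more use of hypercontractivity undoes the restriction, at the price of a factor $2^{k/j}$. The outcome is that typically $I_U^{\leq k}[f]\geq 2^{-O(k+j\log k)}$. The polynomial losses are responsible only for the term $j\log k$, so they are invisible as long as $j\leq k/\log k$. A set of that size is still large enough to see the symmetries of a hypergraph property, which gives Theorem~\ref{thm:graphs}.

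\section{Preliminaries}
\paragraph{Notation.} Logarithms are to base $2$. Subscripts in $O(\cdot)$ and $\Omega(\cdot)$ list the parameters on which the constants may depend. Terms with $\hf(S)=0$ are omitted from all sums.

\subsection{Fourier Analysis over the Hypercube}
Let $\chi_S(x)=\prod_{i\in S}(-1)^{x_i}$ and $\hf(S)=\E[f\chi_S]$; see~\cite{OD} for background. If $f$ takes values in $\{0,1\}$, then $\sum_S\hf(S)^2\leq1$ and $\var(f)=W_{\geq1}[f]\leq1/4$. We also have
\begin{equation}\label{eq:suminf}
\sum_{U\subseteq[n]}I_U^{\leq k}[f]=\sum_{|S|\leq k}2^{|S|}\hf(S)^2\leq2^k.
\end{equation}
Let $\partial_if(x)$ be the value of $f$ with $x_i$ set to $0$ minus its value with $x_i$ set to $1$. Then $\E[\partial_if]=2\hf(\{i\})$, and for Boolean $f$ the vector $\nabla f(x)=(\partial_if(x))_{i\in[n]}$ satisfies $\|\nabla f(x)\|_{1/p}=s_f(x)^p$.

\subsection{Restrictions and Hypercontractivity}
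For $J\subseteq[n]$ and $z\in\{0,1\}^{\overline J}$, let $f_{\overline J\to z}$ be the function on $\{0,1\}^J$ obtained by fixing the other variables to $z$. The point $z$ is always uniformly distributed. For $U\subseteq J$,
\begin{equation}\label{eq:restr}
\widehat{f_{\overline J\to z}}(U)=\sum_{V\subseteq\overline J}\hf(U\cup V)\chi_V(z).
\end{equation}
We write $w_{J,d}(U)=\sum_{V\subseteq\overline J,\ |V|\leq d}\hf(U\cup V)^2$.

\begin{lemma}\label{lem:hyper}
For $U\subseteq J$, $d\geq 0$ and $0<\theta<1/2$,
\[
w_{J,d}(U)^{1-\theta}\leq(1-2\theta)^{-d}\,\E_z\left[\big|\widehat{f_{\overline J\to z}}(U)\big|^{2-2\theta}\right].
\]
\end{lemma}
\begin{proof}
The hypercontractive inequality~\cite{Bonami,OD} says that $\sum_V(q-1)^{|V|}\widehat g(V)^2\leq\|g\|_q^2$ for every real function $g$ and every $1\leq q\leq2$. Apply it to the function of $z$ in~\eqref{eq:restr} with $q=2-2\theta$. This gives $w_{J,d}(U)\leq(1-2\theta)^{-d}\|g\|_q^2$. Now raise both sides to the power $1-\theta=q/2\leq1$.
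\end{proof}

\section{From Level One to All Levels}
The proof of Theorem~\ref{thm:lq} uses only two properties of the boundary.

\begin{definition}
Let $\gamma\in(0,1)$. A \emph{$\gamma$-boundary} is an assignment of a number $\B(f)\geq0$ to each Boolean function $f$, on any set of variables, such that
\begin{enumerate}
\item[(B1)] $\E_z[\B(f_{\overline J\to z})]\leq\B(f)$ for every set $J$;
\item[(B2)] $\sum_i|\hf(\{i\})|^{2-\gamma}\leq\B(f)$.
\end{enumerate}
\end{definition}

\subsection{Level One Inequalities}
The first example comes from the triangle inequality argument of~\cite{EKLM}.

\begin{lemma}\label{lem:sens}
For $p\in(1/2,1)$, the moment $\E[s_f^p]$ is a $(2p-1)$-boundary.
\end{lemma}
\begin{proof}
Fixing variables cannot increase the sensitivity at a point, which gives (B1). Let $a_i=|\hf(\{i\})|$. The triangle inequality gives $\|a\|_{1/p}\leq\|\E\nabla f\|_{1/p}\leq\E[s_f^p]$. By H\"older's inequality,
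\[
\sum_ia_i^{3-2p}\leq\Big(\sum_ia_i^{1/p}\Big)^{p}\Big(\sum_ia_i^2\Big)^{1-p}\leq\E[s_f^p].\qedhere
\]
\end{proof}

The second example is defined by the spectrum alone. Let $\Sigma_p(f)=\sum_S|S|^p\hf(S)^2$.

\begin{lemma}\label{lem:sob}
Let $p\in(1/2,1]$ and $0<\gamma<2p-1$. There is $M=M(p,\gamma)$ such that $M\Sigma_p$ is a $\gamma$-boundary.
\end{lemma}
\begin{proof}
By~\eqref{eq:restr} and Parseval's identity, $\E_z[\Sigma_p(f_{\overline J\to z})]=\sum_S|S\cap J|^p\hf(S)^2$, so (B1) holds.

For (B2), fix an integer $m\geq1$, put $\tau=2^{-m}$, and let $L=\{i:\tau/2<|\hf(\{i\})|\leq\tau\}$. As $\var(f)\leq1/4$, we have $|L|\leq\tau^{-2}$. Let $x$ be uniform, and obtain $y$ by flipping each bit of $x$ independently with probability $\delta=\tau^2$. Let $R$ be the number of flipped bits in $L$. Its mean is $\mu=\delta|L|\leq1$.

Set $\ell=\sum_{i\in L}{\sf sign}(\hf(\{i\}))\chi_{\{i\}}$. Then
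\[
\E\big[(f(x)-f(y))(\ell(x)-\ell(y))\big]=4\delta\sum_{i\in L}|\hf(\{i\})|\geq2\tau\mu .
\]
Since $|\ell(x)-\ell(y)|\leq2R$, for every integer $h\geq1$ we get
\[
\tau\mu\leq h\Pr[f(x)\neq f(y)]+\E[R\,1_{R>h}].
\]
Given that one particular bit of $L$ is flipped, the probability that at least $h$ others are flipped is at most $\binom{|L|}{h}\delta^h\leq1/h!$. Hence $\E[R\,1_{R>h}]\leq\mu/h!$. Taking $h=m+2$, so that $h!\geq2/\tau$, we conclude that
\[
\Pr[f(x)\neq f(y)]\geq\frac{\tau^3|L|}{2(m+2)}.
\]
On the other hand, using $\min\{1,u\}\leq u^p$,
\[
\Pr[f(x)\neq f(y)]=2\sum_S\big(1-(1-2\delta)^{|S|}\big)\hf(S)^2\leq2\sum_S\min\{1,2\delta|S|\}\hf(S)^2\leq4\tau^{2p}\Sigma_p(f).
\]
Therefore
\[
\sum_{i\in L}|\hf(\{i\})|^{2-\gamma}\leq|L|\tau^{2-\gamma}\leq8(m+2)2^{-m(2p-1-\gamma)}\Sigma_p(f).
\]
Every $i$ with $\hf(\{i\})\neq0$ belongs to $L$ for some $m\geq1$, and the sum over $m$ converges.
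\end{proof}

\begin{corollary}\label{cor:decay}
Let $p\in(1/2,1]$ and $\gamma=(2p-1)/4$. There are a $\gamma$-boundary $\B$ and a constant $C_p$ such that $\B(f)\leq C_pA$ for every Boolean $f$ with $(A,p)$-decay.
\end{corollary}
\begin{proof}
Put $p'=p-\gamma$. Then $2p'-1=2\gamma$, so Lemma~\ref{lem:sob} applies to $p'$ and $\gamma$. Moreover,
\[
\Sigma_{p'}(f)=\sum_{m\geq1}\big(m^{p'}-(m-1)^{p'}\big)W_{\geq m}[f]\leq A\sum_{m\geq1}m^{p'-1-p}\leq A\Big(1+\frac1\gamma\Big).\qedhere
\]
\end{proof}

\subsection{Gluing Two Halves}
\begin{lemma}\label{lem:glue}
Let $\alpha,\beta\in(0,1)$ and define $\theta$ by $1/\theta=1/\alpha+1/\beta$. Let $\nu(u,v)$ be a finite nonnegative matrix whose entries sum to at most $1$, with row sums $\rho(u)$ and column sums $\kappa(v)$. Then
\[
\sum_{u,v}\nu(u,v)^{1-\theta}\leq\max\Big\{\sum_u\rho(u)^{1-\alpha},\ \sum_v\kappa(v)^{1-\beta}\Big\}.
\]
\end{lemma}
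\begin{proof}
We may assume that no row or column vanishes. Denote the right hand side by $X$, and let $\lambda=\theta/\alpha$, so that $1-\lambda=\theta/\beta$. By the weighted AM-GM inequality, each entry satisfies
\[
\nu^{1-\theta}\leq(1-\theta)\,\nu\,(\rho\kappa)^{-\theta}+\theta\,(\rho\kappa)^{1-\theta}.
\]
It suffices to show that each of $\sum\nu(\rho\kappa)^{-\theta}$ and $\sum(\rho\kappa)^{1-\theta}$ is at most $X$.

For the first sum, AM-GM gives $(\rho\kappa)^{-\theta}\leq\lambda\rho^{-\alpha}+(1-\lambda)\kappa^{-\beta}$. Hence
\[
\sum_{u,v}\nu(u,v)(\rho(u)\kappa(v))^{-\theta}\leq\lambda\sum_u\rho(u)^{1-\alpha}+(1-\lambda)\sum_v\kappa(v)^{1-\beta}\leq X.
\]
For the second sum, H\"older's inequality and $\sum_u\rho(u)\leq1$ give
\[
\sum_u\rho(u)^{1-\theta}=\sum_u\big(\rho(u)^{1-\alpha}\big)^\lambda\rho(u)^{1-\lambda}\leq X^\lambda .
\]
Likewise $\sum_v\kappa(v)^{1-\theta}\leq X^{1-\lambda}$, and we multiply the two bounds.
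\end{proof}

For a fixed $\gamma$, denote
\[
N_k(f)=\sum_{1\leq|S|\leq k}|\hf(S)|^{2-\gamma/|S|}.
\]

\begin{thm}\label{thm:lift}
If $\B$ is a $\gamma$-boundary, then $N_k(f)\leq(1-\gamma)^{-3}k^{23}\B(f)$ for all $k\in\mathbb{N}$ and all Boolean $f$.
\end{thm}
\begin{proof}
Write $D=(1-\gamma)^{-3}$. We use induction on $k$, the case $k=1$ being (B2). Let $k\geq2$ and $k'=\lfloor3k/4\rfloor$, so that $1\leq k'<k$.

Choose $J\subseteq[n]$ uniformly at random. If $|S|=m\geq2$, then $m/4\leq|S\cap J|\leq3m/4$ with probability at least $1/2$. For $m\geq8$ this is Chebyshev's inequality. For $m=2,\ldots,7$ the probabilities are $\frac12,\frac34,\frac78,\frac58,\frac{25}{32},\frac78$. Let $P$ be the set of pairs $(a,b)$ of positive integers with $a+b\leq k$ and $a/3\leq b\leq3a$. Then
\[
N_k(f)\leq N_1(f)+2\,\E_J\Bigg[\sum_{(a,b)\in P}\ \sum_{\substack{U\subseteq J,\ |U|=a\\ V\subseteq\overline J,\ |V|=b}}\big(\hf(U\cup V)^2\big)^{1-\frac{\gamma}{2(a+b)}}\Bigg].
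\]
For each $(a,b)\in P$, apply Lemma~\ref{lem:glue} to the matrix $\hf(U\cup V)^2$ with $\alpha=\gamma/2a$ and $\beta=\gamma/2b$, and bound the maximum by the sum. The rows and the columns contribute equally in expectation, because $P$ is symmetric and $\overline J$ has the same distribution as $J$. Thus, with $\rho_b(U)=\sum_{V\subseteq\overline J,|V|=b}\hf(U\cup V)^2$,
\[
N_k(f)\leq N_1(f)+4\,\E_J\Bigg[\sum_{a=1}^{k'}\ \sum_{U\subseteq J,\ |U|=a}\ \sum_{b=1}^{3a}\rho_b(U)^{1-\gamma/2a}\Bigg].
\]
By concavity, the innermost sum is at most
\[
(3a)^{\gamma/2a}\,w_{J,3a}(U)^{1-\gamma/2a}\leq2\,w_{J,3a}(U)^{1-\gamma/2a}.
\]
By Lemma~\ref{lem:hyper},
\[
w_{J,3a}(U)^{1-\gamma/2a}\leq(1-\gamma/a)^{-3a}\,\E_z\left[\big|\widehat{f_{\overline J\to z}}(U)\big|^{2-\gamma/a}\right].
\]
The factor $(1-\gamma/a)^{-3a}$ equals $D$ when $a=1$, and it is at most $(1-1/a)^{-3a}\leq64$ when $a\geq2$. Altogether,
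\[
N_k(f)\leq N_1(f)+8\,\E_{J,z}\left[D\,N_1(f_{\overline J\to z})+64\,N_{k'}(f_{\overline J\to z})\right].
\]
We now apply (B2) and the induction hypothesis, and then (B1). This gives
\[
N_k(f)\leq D\big(9+512(3k/4)^{23}\big)\B(f).
\]
Finally, $512(3/4)^{23}<0.7$ and $9\leq0.3k^{23}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lq}}
The inequality follows from Lemma~\ref{lem:sens} and Theorem~\ref{thm:lift}.

To see that the exponent is optimal on level $k$, let $f$ be the XOR of $k$ majority functions on disjoint sets of $m$ variables, where $m$ is odd. The sensitivity of one majority function is $(m+1)/2$ with probability $O(1/\sqrt m)$, and is $0$ otherwise. Since $u\mapsto u^p$ is subadditive, $\E[s_f^p]=O(km^{p-1/2})$. On the other hand, each of the $m^k$ sets with one variable from each majority has a coefficient of magnitude $\Omega_k(m^{-k/2})$. So for $0<\gamma\leq 1$,
\[
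\sum_{|S|=k}|\hf(S)|^{2-\gamma/k}\geq\Omega_k(m^{\gamma/2}).
\]
Letting $m\to\infty$ shows that the inequality fails for $2p-1<\gamma\leq1$. It then fails for all larger $\gamma$ too, as the left hand side increases with $\gamma$.\qed

\subsection{Proof of Corollary~\ref{cor:entropy}}
Take $\gamma$ and $\B$ from Corollary~\ref{cor:decay}, and note that $(1-\gamma)^{-3}\leq8$. We claim that for all $y\geq2$,
\begin{equation}\label{eq:tail}
\sum_{S\neq\emptyset,\ \hf(S)^2\leq2^{-y}}\hf(S)^2\leq O_p\left(A\Big(\frac{\log y}{y}\Big)^{p}\right).
\end{equation}
Let $k=\lfloor\gamma y/(50\log y)\rfloor$. The sets of size more than $k$ contribute at most $A(k+1)^{-p}$, which is of the required order. If $1\leq|S|\leq k$ and $\hf(S)^2\leq2^{-y}$, then $|\hf(S)|^{-\gamma/|S|}\geq2^{\gamma y/2k}\geq y^{25}$. By Theorem~\ref{thm:lift}, these sets contribute at most $8k^{23}y^{-25}C_pA\leq8C_pA/y^2$. This proves~\eqref{eq:tail}.

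Integrating~\eqref{eq:tail} against $\sigma y^{\sigma-1}dy$ gives a finite multiple of $A$, because $\sigma<p$. The range $0\leq y<2$ adds at most $2^\sigma\var(f)\leq2A$.\qed

\begin{remark}
What separates us from~\eqref{eq:FEI} is the power of $k$ in Theorem~\ref{thm:lift}. Since $u^{-\theta}\geq\theta\ln(1/u)$, the conjecture would follow from a bound $\sum_{S\neq\emptyset}|S|\,|\hf(S)|^{2-\gamma/|S|}\leq O(I[f])$ for any fixed $\gamma>0$. Our argument loses a constant factor in each of its $O(\log k)$ rounds, and we do not know how to avoid this.
\end{remark}

\section{Higher Order Junta Theorems}
\subsection{Random Subsets of a Character}
For a nonempty set $S$, we write $U\sim_jS$ when $U$ is a uniformly random subset of $S$ of size $\min\{j,|S|\}$. Both remaining theorems follow from the next estimate.

\begin{thm}\label{thm:subsets}
Let $\B$ be a $\gamma$-boundary with $\gamma\leq1/2$. For all integers $1\leq j\leq k$ and all Boolean $f$,
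\[
\sum_{1\leq|S|\leq k}\hf(S)^2\E_{U\sim_jS}\left[I_U^{\leq k}[f]^{-\gamma/2j}\right]\leq16\,k^{25}\,2^{k/j}\,\B(f).
\]
\end{thm}
\begin{proof}
Fix $J\subseteq[n]$. For $U\subseteq J$, let $w(U)$ be the sum of $\hf(S)^2$ over the sets $S$ with $|S|\leq k$ and $S\cap J=U$. Then $w(U)\leq I_U^{\leq k}[f]$ and $w(U)\leq w_{J,k}(U)$. By Bernoulli's inequality, $(1-\gamma/j)^{-k}\leq(1-\gamma)^{-k/j}\leq2^{k/j}$. Hence Lemma~\ref{lem:hyper} gives
\begin{align*}
\sum_{\substack{|S|\leq k\\ 1\leq|S\cap J|\leq j}}\hf(S)^2\,I_{S\cap J}^{\leq k}[f]^{-\gamma/2j}
&\leq\sum_{\substack{U\subseteq J\\ 1\leq|U|\leq j}}w(U)^{1-\gamma/2j}\\
&\leq2^{k/j}\,\E_z\Bigg[\sum_{\substack{U\subseteq J\\ 1\leq|U|\leq j}}\big|\widehat{f_{\overline J\to z}}(U)\big|^{2-\gamma/j}\Bigg].
\end{align*}
The coefficients have magnitude at most $1$ and $|U|\leq j$, so the last sum is at most $N_j(f_{\overline J\to z})$. By Theorem~\ref{thm:lift} and (B1), we conclude that for every $J$,
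\begin{equation}\label{eq:fixedJ}
\sum_{\substack{|S|\leq k\\ 1\leq|S\cap J|\leq j}}\hf(S)^2\,I_{S\cap J}^{\leq k}[f]^{-\gamma/2j}\leq8\,k^{23}\,2^{k/j}\,\B(f).
\end{equation}

Now fix a level $1\leq m\leq k$ and let $i=\min\{j,m\}$. Place each variable in $J$ independently with probability $i/m$. If $|S|=m$, then $|S\cap J|$ is a binomial variable with mode $i$, so it equals $i$ with probability at least $1/(m+1)\geq1/2k$. Conditioned on this event, $S\cap J$ is distributed as $U\sim_jS$. Averaging~\eqref{eq:fixedJ} over $J$ therefore bounds the contribution of level $m$ by $16k^{24}2^{k/j}\B(f)$. It remains to sum over $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\gamma$, $\B$ and $C_p$ from Corollary~\ref{cor:decay}, and let $\tau=2^{-C(k\log k)/t}$, with $C$ to be chosen. By~\eqref{eq:suminf} and $t\leq\log k$,
\[
|\cH|\leq2^k/\tau\leq2^{(C+1)(k\log k)/t}.
\]
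The choice of $k$ guarantees that $A\leq\eps k^p/2$. In particular, the weight above level $k$ is at most $\eps/2$, and $A\leq\eps k/2$.

Call $S$ \emph{bad} if $1\leq|S|\leq k$ and $S$ is not a union of at most $t$ members of $\cH$. We must show that the bad sets have weight at most $\eps/2$. Put $j=\lceil k/t\rceil$, so that $k\leq jt\leq2k$.

Order a bad set $S$ uniformly at random, and cut it into at most $t$ consecutive blocks of size at most $j$. Whatever the order, some block lies outside $\cH$. Each block is a uniformly random subset of $S$ of some size not exceeding $\min\{j,|S|\}$, and $\cH$ is closed under taking subsets. So each block lies outside $\cH$ with probability at most $\Pr_{U\sim_jS}[U\notin\cH]$. By the union bound and Markov's inequality,
\[
1\leq t\Pr_{U\sim_jS}[U\notin\cH]\leq t\,\tau^{\gamma/2j}\E_{U\sim_jS}\left[I_U^{\leq k}[f]^{-\gamma/2j}\right].
\]
Multiplying by $\hf(S)^2$, summing, and applying Theorem~\ref{thm:subsets}, we get
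\[
\sum_{S\text{ bad}}\hf(S)^2\leq16\,t\,k^{25}\,2^{k/j}\,\tau^{\gamma/2j}\,C_pA.
\]
Here $t\leq k$, $2^{k/j}\leq2^t\leq k$ and $\tau^{\gamma/2j}\leq k^{-C\gamma/4}$. The right hand side is thus at most $8C_pk^{28-C\gamma/4}\eps$. Since $k\geq2$, this is at most $\eps/2$ once $C$ is large enough in terms of $p$.\qed

\subsection{Proof of Theorem~\ref{thm:graphs}}
Take $\gamma$, $\B$ and $C_p$ from Corollary~\ref{cor:decay}. Choose $c_0\in(0,1]$ with $32r\sqrt{c_0}\leq\gamma/16$, and let $K=c_0(\log N)^{r/(r-1)}$. Assume for now that $N$ is large in terms of $r$ and $p$. Fix a power of two $m\leq K$, and set
\[
k=2m,\qquad j=\max\left\{1,\left\lfloor m^{1/r}/4r\right\rfloor\right\}.
\]
Then $m^{1/r}/8r\leq j\leq m^{1/r}\leq\log N$. We view each character as a set of edges.

\paragraph{A random subset covers many vertices.}
Let $m\leq|S|<2m$. We claim that $U\sim_jS$ covers at least $j/2$ vertices with probability at least $3/4$. This is clear if $j=1$. Otherwise $m\geq(4rj)^r\geq16(rj)^r$, and we draw the edges of $U$ one at a time. The edges drawn so far cover at most $rj$ vertices, and these vertices span at most $(rj)^r\leq m/16$ edges. The next edge is uniform among at least $m-j\geq m/2$ edges, so it fails to cover a new vertex with probability at most $1/8$. By Markov's inequality, with probability at least $3/4$ fewer than $j/2$ draws fail, as claimed.

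\paragraph{Such a subset has small influence.}
Suppose that $U$ covers $v$ vertices, where $j/2\leq v\leq rj\leq\sqrt N$. Its orbit under the permutations of $[N]$ has size at least $\binom Nv\geq N^{v/2}\geq N^{j/4}$. All sets in the orbit have the same low degree influence, so~\eqref{eq:suminf} gives $I_U^{\leq k}[f]\leq2^kN^{-j/4}$. Hence
\[
I_U^{\leq k}[f]^{-\gamma/2j}\geq2^{-k/j}N^{\gamma/8}.
\]

\paragraph{Summing over the levels.}
Substituting the last two estimates into Theorem~\ref{thm:subsets}, we obtain
\[
\sum_{m\leq|S|<2m}\hf(S)^2\leq22\,k^{25}\,2^{2k/j}N^{-\gamma/8}C_pA.
\]
By the choice of $c_0$,
\[
\frac{2k}{j}\leq32r\,m^{1-1/r}\leq32r\sqrt{c_0}\log N\leq\frac{\gamma}{16}\log N.
\]
So each dyadic range of levels has weight at most $22C_p(2K)^{25}N^{-\gamma/16}A$. As $K$ is polylogarithmic in $N$, the total weight on levels $1,\ldots,\lfloor K\rfloor$ is at most $AN^{-\gamma/20}$ for large $N$. Now choose $c\leq\min\{c_0,\gamma/20\}$ so small that $c(\log N)^{r/(r-1)}<1$ for the finitely many remaining values of $N$. This proves the first assertion.

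For the second assertion, add the weight on the higher levels to get
\[
\var(f)\leq AN^{-c}+Ac^{-p}(\log N)^{-pr/(r-1)}\leq O_{r,p}\left(A(\log N)^{-pr/(r-1)}\right).
\]
By~\cite[Lemma 3.7]{EKLM} we may take $A=O(\E[s_f^p])$, which completes the proof.\qed

\end{document}
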